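\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sk}{\mathsf{k}}
\DeclareMathOperator{\Tr}{Tr}

\title{Information-theoretic reduction of deep neural networks\\ to Gaussian processes for arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Bayes-optimal learning curve of a fully trained deep network for \emph{every} input distribution on the sphere. The teacher has Gaussian weights, any fixed depth, any Lipschitz activation, and hidden widths of order $k$. The input dimension and the number $n$ of samples are unrestricted. We prove that the network has the mutual information and the generalization error of an explicit Gaussian process. Its kernel is the infinite-width kernel minus a feature-learning term, built from the principal components of the data that have variance at least $k/n$. To any fixed accuracy, the formula holds for all $n$ outside a bounded number of dyadic intervals, uniformly in the data distribution and in the width. As a consequence, kernel regression is Bayes optimal on all data when $n\le k^{1+o(1)}$, and this exponent is sharp. Beyond it, the formula says how much feature learning gains, and in which layers.
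\end{abstract}

\section{Introduction}

How many examples are needed to learn a deep neural network, and when does training its inner layers beat a fixed kernel? The answer depends on the architecture, on the data and on the algorithm. The Bayes-optimal teacher-student scenario removes the third factor. Labels come from a random network, and the student uses the exact posterior, so that its error bounds that of every algorithm. Rigorous results in this scenario have mostly removed the second factor as well, by taking Gaussian inputs. In this paper we treat architecture and data together.

When the widths diverge at fixed $n$, a random network becomes a Gaussian process, the NNGP \cite{neal,lee}. Rates of convergence are known \cite{favaro,celli}, including in function space for shallow networks \cite{ems}. For kernel methods on isotropic data in dimension $d$, the learning curve is a staircase with steps at $n=d,d^2,\dots$ \cite{gmmm}; see \cite{rizzi} for power-law covariances. For finite networks, rate-distortion arguments give upper bounds in terms of the number of parameters \cite{jeon}.

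Sharp results for finite widths concern widths proportional to $d$. For $n=\Theta(d)$, Cui, Krzakala and Zdeborov\'a \cite{cui} conjectured that a deep network reduces to a generalized linear model. Camilli, Tieplova, Bergamin and Barbier \cite{ctbb} proved this for standard Gaussian inputs, smooth odd activations and $n=o(d^{3/2})$. Their paper is our starting point. It sets data structure aside, and it asks how networks escape the reduction when given more samples. At $n=\Theta(d^2)$, shallow quadratic networks are solved in \cite{maillard,xu}. Other activations, several layers and some structured inputs are treated by non-rigorous replica and cavity methods in \cite{mlp,nguyen}.

We prove a reduction that needs no assumption on the input distribution and that continues to hold where features are learned. The rule behind it is as follows. Each neuron receives about $n/k$ units of information. It spends them on the leading principal components of its pre-activation and of its back-propagated sensitivity. Whatever these components determine is learned, and the rest of the network behaves as a Gaussian process.

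The proof expands the network into tensor networks indexed by trees. At the level of kernels, this is the branching-process expansion of \cite{liang}. Each tree is then split into a part with a short description and a part with small contractions, in the spirit of \cite{deservedio}. The first part is handled by revealing noisy parameters, as in \cite{jeon}. The second is handled by the Malliavin--Stein method \cite{np,lnp}. We pass from mutual information to generalization error with the side-observation device of \cite{glm}.

\paragraph{Notations.} $Z$ is a standard Gaussian and $\mathrm{He}_m$ is the monic Hermite polynomial of degree $m$. Euclidean norms are written $|\cdot|$. Kernels are identified with integral operators on $L^2(\pi)$, where $\pi$ is the input law. For an operator $A$, we write $\|A\|$, $\|A\|_{\rm HS}$ and $\|A\|_1$ for its operator, Hilbert--Schmidt and trace norms. If $A$ is self-adjoint, $A_\pm\succeq0$ are its positive and negative parts. The eigenvalues of $A\succeq0$ are $\lambda_1(A)\ge\lambda_2(A)\ge\dots$, padded with zeros. For a random function, $\|F\|^2=\E F(x)^2$, averaged over $F$ and $x\sim\pi$. The centred Gaussian process with covariance $\Sigma$ is $\cG_\Sigma$.

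\section{Definitions and main results}

Fix a depth $L\ge1$, a Lipschitz activation $\varphi\not\equiv0$, a noise level $\Delta>0$ and a constant $\Lambda$. Let $k=\min_{1\le\ell\le L}d_\ell$ be the smallest hidden width, and assume $d_1,\dots,d_L\le\Lambda k$. Let $\pi$ be \emph{any} probability measure on the unit sphere of $\R^{d_0}$, with $d_0$ arbitrary. The teacher is
\[
h^{(0)}=\sqrt{d_0}\,x,\qquad h^{(\ell)}=\varphi\Big(\frac{W^{(\ell)}h^{(\ell-1)}}{\sqrt{d_{\ell-1}}}\Big)\in\R^{d_\ell},\qquad F(x)=\frac{a\cdot h^{(L)}}{\sqrt{d_L}},
\]
with i.i.d.\ standard Gaussian weights. The training set $\mathcal D_n$ consists of $n$ independent inputs $x_\mu\sim\pi$ and of the labels $Y_\mu=F(x_\mu)+\sqrt\Delta Z_\mu$. For this or any other random function $F$, put
\[
I_n(F)=I(F;\mathcal D_n),\qquad \cE_n(F)=\E\big(F(x)-\E[F(x)\mid\mathcal D_n,x]\big)^2 .
\]
The optimal generalization error on noisy labels is $\Delta+\cE_n(F)$.

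Let $\sigma_0=1$ and $\sigma_\ell=\E\varphi(\sqrt{\sigma_{\ell-1}}Z)^2$, and define
\[
\hat\varphi_m(\sigma)=\sigma^{-m/2}\,\E\,\varphi(\sqrt\sigma Z)\mathrm{He}_m(Z),\qquad b_{\ell,m}=\frac{\hat\varphi_m(\sigma_{\ell-1})^2}{m!},\qquad \kappa_\ell(q)=\sum_{m\ge0}b_{\ell,m}q^m .
\]
Then $\kappa_\ell(\sigma_{\ell-1})=\sigma_\ell$, and $\kappa_\ell'(\sigma_{\ell-1})<\infty$ because $\varphi$ is Lipschitz. The forward and backward kernels are the following power series in $c=x\cdot x'$, familiar from \cite{jacot}:
\[
K_0=c,\qquad K_\ell=\kappa_\ell(K_{\ell-1}),\qquad B_\ell=\prod_{j=\ell+1}^L\kappa_j'(K_{j-1}).
\]
The NNGP kernel is $K=K_L$.

The data enter through principal component analysis. Let $P_{p,R}$ be the spectral projector of $\E[x^{\otimes p}(x^{\otimes p})^\intercal]$ onto the eigenvalues that are at least $1/R$. Its rank is at most $R$. The \emph{truncation} of a series $H=\sum_pH_pc^p$ is the kernel
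\[
[H]_R(x,x')=\sum_{p\ge0}H_p\,\langle x^{\otimes p},P_{p,R}\,x'^{\otimes p}\rangle .
\]
For real $n>0$, the \emph{feature kernel} is
\begin{equation}\label{eq:M}
M_n=\sum_{\ell=1}^L\,[B_\ell]_{n/k}\;\kappa_\ell\big([K_{\ell-1}]_{n/k}\big)\quad\text{if }n\le k^2,\qquad\quad M_n=K\big([c]_{n/k}\big)\quad\text{if }n>k^2 .
\end{equation}
Products and compositions are pointwise in $(x,x')$. The operator $M_n$ is positive semidefinite, and it is nondecreasing in $n$ on each of the two ranges. Moreover $M_n(x,x)\le\bar\sigma:=\sum_\ell B_\ell(1)\sigma_\ell$. We set
\[
\Gamma_n=(K-M_n)_+ .
\]

If $A$ has singular values $s_j$, its size at resolution $n$ is
\begin{equation}\label{eq:size}
|A|_n=\sum_j\min\{s_j,1/n\}=\min_{A'}\Big\{\frac{\operatorname{rank}A'}n+\|A-A'\|_1\Big\}.
\end{equation}
Consider a sequence of models, along which $\pi$ and all dimensions may vary freely. We call it \emph{regular} if $n,k\to\infty$, if $n/k^2$ tends to $0$ or to $\infty$, and if
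\[
|M_{Cn}-M_{n/C}|_n\to0\quad\text{for every fixed }C>1 .
\]
In words, $n$ does not sit at a jump of the feature kernel.

\begin{theorem}[Reduction to a Gaussian process]\label{thm:main}
Along every regular sequence,
\[
\frac1n\big|I_n(F)-I_n(\cG_{\Gamma_n})\big|\to0,\qquad \big|\cE_n(F)-\cE_n(\cG_{\Gamma_n})\big|\to0 .
\]
\end{theorem}

The Gaussian quantities are explicit. If $\boldsymbol\Gamma$ is the Gram matrix of $\Gamma_n$ on the training inputs, then $I_n(\cG_{\Gamma_n})=\frac12\E\log\det(1+\boldsymbol\Gamma/\Delta)$, and $\cE_n(\cG_{\Gamma_n})$ is the mean posterior variance. A bounded monotone quantity has few jumps, so regularity can fail only at a few scales. This leads to a statement with no hypothesis on the data or on the scaling.

\begin{theorem}[Learning curve for arbitrary data]\label{thm:curve}
For every $\varepsilon>0$ there is $C=C(\varepsilon,L,\varphi,\Delta,\Lambda)$ with the following property. For all $k\ge C$, all $d_0$ and all $\pi$,
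\begin{equation}\label{eq:curve}
\Big|\,\cE_n(F)-\sum_j\min\{\lambda_j(\Gamma_n),1/n\}\Big|\le\varepsilon
\end{equation}
holds for every $n\ge1$ outside at most $C$ intervals of the form $[2^i,2^{i+1})$.
\end{theorem}

The exceptional intervals are identified in the proof. Since $\cE_n(F)$ is nonincreasing, the theorem locates every drop of the error up to a constant factor in $n$.

The first consequence is a deep Gaussian equivalence principle for arbitrary data.

\begin{corollary}[Kernel equivalence]\label{cor:kernel}
Let $n,k\to\infty$ with $n=o(k^2)$, and suppose that $\lambda_r(\E xx^\intercal)=o(k/n)$ for some $r=n^{o(1)}$. Then the conclusion of Theorem~\ref{thm:main} holds with $K$ in place of $\Gamma_n$. Kernel ridge regression with kernel $K$ and ridge $\Delta$, trained on the teacher's labels, has error $\cE_n(F)+o(1)$. The upper bound $d_\ell\le\Lambda k$ is not needed. The hypothesis holds for every $\pi$ when $n\le k^{1+o(1)}$.
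\end{corollary}

For isotropic inputs one may take $r=1$, which covers $n=o(k\min\{k,d_0\})$ and so contains the range of \cite{ctbb}. For odd $\varphi$, the squared slope and the added noise of their linear model are $K'(0)$ and $K(1)-K'(0)$.

The second consequence evaluates the gain from feature learning. For a measure $\nu$ and a series $H$, write $H(\nu)=\sum_pH_p\nu^{*p}$, where $*$ is convolution.

\begin{corollary}[Anisotropic Gaussian inputs]\label{cor:gauss}
Let $x$ be the direction of a centred Gaussian vector whose covariance has eigenvalues $\lambda_i$, with $\sum_i\lambda_i=1$ and $\max_i\lambda_i\to0$. Assume that $\sum_i\lambda_i\delta_{\log_k(1/\lambda_i)}$ converges weakly to a probability measure $\nu$ as $k\to\infty$. Let $\log_kn\to\alpha\in(1,2)$, where neither $\alpha$ nor $\alpha-1$ is an atom of any $\nu^{*p}$. Then
\begin{equation}\label{eq:gauss}
\cE_n(F)\to\Big[K(\nu)-\sum_{\ell=1}^LB_\ell(\nu)^{\le}*\kappa_\ell\big(K_{\ell-1}(\nu)^{\le}\big)\Big]\big((\alpha,\infty)\big),
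\end{equation}
where the superscript $\le$ denotes restriction to $[0,\alpha-1]$.
\end{corollary}

For isotropic data $\nu$ is a point mass. Suppose that $kd_0^{\,p}\ll n\ll kd_0^{\,p+1}$, that $d_0^{\,q}\ll n\ll d_0^{\,q+1}$ and that $n\ll k^2$, each by a power of $k$. The error then tends to the sum of the Taylor coefficients of degree above $q$ of
\[
K-\sum_\ell B_\ell^{\le p}\,\kappa_\ell(K_{\ell-1}^{\le p}),
\]
where ${\le p}$ denotes the Taylor polynomial of degree $p$. A deep network that is much wider than its input thus has a second staircase, at $n=kd_0,kd_0^2,\dots$, interleaved with the kernel staircase.

For the power law $\lambda_i\propto1/i$ with $d_0=k^\gamma$, the measure $\nu$ is uniform on $[0,\gamma]$, so \eqref{eq:gauss} holds for every $\alpha\in(1,2)$. If $\varphi$ is not affine, $\kappa_1$ has infinitely many nonzero coefficients, and the subtracted term is strictly positive. Kernel ridge regression only reaches $K(\nu)((\alpha,\infty))$; see Appendix~\ref{app:cor}. The range $n\le k^{1+o(1)}$ in Corollary~\ref{cor:kernel} is therefore sharp.

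Exact normalization of the inputs is inessential in Theorem~\ref{thm:main} and the corollaries. If $\E(|x|-1)^2\to0$, then $F(x)-F(x/|x|)\to0$ in $L^2$, and Lemmas~\ref{lem:stab} and~\ref{lem:error} transfer the conclusions, with all kernels computed from $x/|x|$.

\section{Outline of the proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Comparing random functions.} For $s\in[0,1/\Delta]^{2n}$, let $I_s(F)$ be the mutual information between $F$ and $(x_\mu,\sqrt{s_\mu}F(x_\mu)+Z_\mu)_{\mu\le2n}$. We use the pseudometric
\[
\sD(F,F')=\frac1n\sup_s|I_s(F)-I_s(F')| .
\]
Our goal is $\sD(F,\cG_{\Gamma_n})\to0$.

Let $\theta$ collect all random weights. A random function $\tilde F$ is \emph{compressible} if there are a randomized function $S$ of $\theta$ and a function $\tilde F_S$ determined by $S$ such that $I(\theta;S)=o(n)$ and $\|\tilde F-\tilde F_S\|\to0$. Lemma~\ref{lem:stab} shows that $\sD$ does not see compressible terms.

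For a vector-valued function $\psi$ of $x$, let $\rho(\psi)=\E\psi\psi^\intercal$ and $\sk_\psi(x,x')=\langle\psi(x),\psi(x')\rangle$. These two operators have the same nonzero spectrum. The \emph{rank} of $\psi$ is the dimension of the span of its values. Operators $A$ of bounded trace norm are \emph{negligible} if $|A|_n\to0$. We call $\psi$ negligible if $\sk_\psi$ is. Equivalently, $\psi$ is bounded in $L^2$ and lies within $o(1)$ of a function of rank $o(n)$. We shall use two elementary facts.
\begin{itemize}
\item[(F1)] The kernel $\langle\psi(x),\chi(x')\rangle$ has trace norm at most $\|\psi\|_{L^2}\|\chi\|_{L^2}$, and its rank is at most that of $\psi$. Hence it is negligible if $\psi$ is negligible and $\chi$ is bounded.
\item[(F2)] Let $\psi=\psi_1\otimes\psi_2$ with $|\psi_2|\le b$ pointwise. Then $\rho(\psi)$, and each of its partial traces over tensor factors of $\psi_2$, is dominated by $b^2\rho(\psi_1)\otimes1$.
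\end{itemize}

\paragraph{Trees.} A \emph{shape} $t$ is a finite ordered rooted tree. Its root lies in layer $L$, and the children of a vertex in layer $\ell$ lie in layer $\ell-1\ge0$. Vertices in layer $0$ are called \emph{leaves}. All other vertices are called \emph{neurons}, and they may be childless. A \emph{readout edge} hangs above the root. If the neuron $v$ lies in layer $\ell(v)$ and has $m(v)$ children, put $\omega_t=\prod_vb_{\ell(v),m(v)}$.

For a set $U$ of leaves, let $x^U$ be the tensor product of one copy of $x$ per leaf of $U$. Let $\Psi_t(x)$ be this product over all leaves. Removing a neuron $v$ splits $t$ into $m(v)+1$ \emph{branches}: one for each child, and one above $v$. Let $\cP_{v,R}$ be the tensor product, over these branches, of the projectors $P_{p,R}$, where $p$ is the number of leaves of the branch. Then
\begin{equation}\label{eq:trees}
K=\sum_t\omega_t\,\sk_{\Psi_t},\qquad M_n=\sum_t\omega_t\sum_v\sk_{\cP_{v,n/k}\Psi_t}.
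\end{equation}
The first identity follows by expanding each $\kappa_\ell$. For the second, let $n\le k^2$ and mark a neuron $v$ in layer $\ell$. An ancestor in layer $j$ with $m$ children offers $m$ positions for the path to $v$ and carries $m-1$ free subtrees. It therefore contributes $\kappa_j'(K_{j-1})$. So the upper branch, counted by leaves, has generating function $B_\ell$, and each lower branch has generating function $K_{\ell-1}$. Truncating each branch gives \eqref{eq:M}. The same count gives $\sum_t\omega_t\#\{\text{neurons of }t\}=\bar\sigma$.

For $n>k^2$, we let $v$ range over a single symbol $*$, and $\cP_{*,R}$ applies $P_{1,R}$ to every leaf. With this convention \eqref{eq:trees} remains true.

\paragraph{Expanding the network.} Fix an integer $N$ and write $W^{(\ell)}=N^{-1/2}\sum_{g\le N}W^{(\ell,g)}$ with independent standard Gaussian matrices. A \emph{tree} $T$ is a shape whose $|T|$ non-readout edges carry distinct colours in $\{1,\dots,N\}$, increasing among siblings. There are finitely many trees. An edge $e$ of colour $g$ between layers $\ell$ and $\ell-1$ is identified with the pair $(\ell,g)$ and carries $W_e=W^{(\ell,g)}$. The readout edge carries $W_e=a$. A leaf is identified with its edge.

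Give each vertex $u$ an index $i_u\le d_{\ell(u)}$. For a function $\psi$ with values in the same space as $\Psi_t$, define
\[
f_T[\psi](x)=\prod_{v\text{ neuron}}d_{\ell(v)}^{-1/2}\sum_{(i_u)}a_{i_{\rm root}}\prod_{e=(v,u)}(W_e)_{i_vi_u}\;\psi(x)_{(i_u)_{u\text{ leaf}}}
=\Big\langle\bigotimes_eW_e,\ \Theta_T\otimes\psi(x)\Big\rangle .
\]
Here $\Theta_T=\bigotimes_v\big(d_{\ell(v)}^{-1/2}\sum_i\mathbf e_i^{\otimes(m(v)+1)}\big)$ is a unit vector with one factor per neuron. Put
\[
w_T=N^{-|T|/2}\prod_v\hat\varphi_{m(v)}(\sigma_{\ell(v)-1}),\qquad F_N=\sum_Tw_Tf_T[\Psi_T],
\]
where $\Psi_T=\Psi_t$ if $T$ has shape $t$. A shape $t$ has $N(N-1)\cdots(N-|t|+1)/\prod_vm(v)!$ colourings. Hence $\omega_t^N:=\sum_{T\text{ of shape }t}w_T^2$ increases to $\omega_t$, and
\[
\varepsilon_N:=\sum_t(\omega_t-\omega_t^N)\big(1+\#\{\text{neurons of }t\}\big)\to0\qquad(N\to\infty).
\]
Lemma~\ref{lem:expand} gives $\|F-F_N\|^2\le\varepsilon_N+o(1)$. From now on $N$ stays fixed along the sequence, and constants may depend on it.

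\paragraph{Splitting the trees.} Call $\chi$ \emph{diffuse} if it is uniformly bounded and $\|\rho(\chi)\|=o(k/n)$. Finite sums of diffuse functions are diffuse. Consider an edge $e$ and a product $\psi=\chi^-\otimes\chi^+$, where $\chi^-$ is indexed by the leaves below $e$ and $\chi^+$ by the other leaves. We call $\psi$ \emph{diffuse across $e$} if $\chi^-$ is diffuse and one of the following holds:
\begin{itemize}
\item $e$ is the edge of a leaf and $\chi^+$ is uniformly bounded;
\item $n=o(k^2)$ and $\chi^+$ is diffuse.
\end{itemize}
Lemma~\ref{lem:split} constructs a function $\Phi_T$, a bounded sum of terms of this kind, such that $f_T[\Psi_T-\Phi_T]$ is compressible. It also shows that $\sk_{\Phi_T}=\sk_{\Psi_T}-\sum_v\sk_{\cP_{v,n/k}\Psi_T}$ up to a negligible operator.

Let $G=\sum_Tw_Tf_T[\Phi_T]$, and let $\Sigma$ be its covariance. Then $\sD(F_N,G)\to0$ by Lemma~\ref{lem:stab}, and $\sD(G,\cG_\Sigma)\to0$ by Lemma~\ref{lem:gauss}.

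\paragraph{Conclusion.} By Lemma~\ref{lem:expand}(a) and (F1), pairs of distinct trees contribute $O(1/k)$ to $\Sigma$ in trace norm. With \eqref{eq:trees}, this gives
\begin{equation}\label{eq:Sigma}
\Sigma=K-M_n+(\text{negligible})+A,\qquad\|A\|_1\le\varepsilon_N .
\end{equation}
Since $\Sigma\succeq0$, the min-max principle yields $|(K-M_n)_-|_n\le|\Sigma-K+M_n|_n\le\varepsilon_N+o(1)$. As $N$ is arbitrary,
\begin{equation}\label{eq:neg}
|(K-M_n)_-|_n\to0 .
\end{equation}
So \eqref{eq:Sigma} also holds with $\Gamma_n$ in place of $K-M_n$. Lemma~\ref{lem:stab}(a) and (d) now give
\[
\limsup\sD(F,\cG_{\Gamma_n})\le\limsup\sD(F,F_N)+\limsup\sD(\cG_\Sigma,\cG_{\Gamma_n})\le6\sqrt{\varepsilon_N/\Delta}.
\]
Letting $N\to\infty$ proves the claim about the mutual information.

The claim about the error follows from Lemma~\ref{lem:error}, once we check uniform integrability. The moment $\E F(x)^4=3\E(|h^{(L)}|^2/d_L)^2$ is bounded. For a set $E$ of inputs,
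\[
\int_E\Gamma_n(x,x)\,d\pi=\Tr(1_E\Gamma_n)\le\|1_EK\|_1+\|1_EM_n\|_1\le(\sigma_L+\bar\sigma)\sqrt{\pi(E)} .
\]
The first inequality holds because $\Gamma_n$ is $K-M_n$ times a projector. The second uses the bounded diagonals and $\|1_EA\|_1\le\|1_EA^{1/2}\|_{\rm HS}\|A^{1/2}\|_{\rm HS}$ for $A\succeq0$. \qed

\subsection{Proof of Theorem~\ref{thm:curve}}

Let
\[
\phi(s)=\Tr M_s+\sum_i\lambda_i(K)\,1\{\lambda_i(K)\ge1/s\}.
\]
Both terms are nondecreasing on $(0,k^2]$ and on $(k^2,\infty)$, and $\phi\le\bar\sigma+\sigma_L$. For an integer $j\ge2$, call $n$ \emph{$j$-exceptional} if
\[
n\le j,\qquad\text{or}\qquad k^2/j^2\le n\le j^2k^2,\qquad\text{or}\qquad\phi(jn)-\phi(n/j)>j^{-2}.
\]
There are at most $2(\bar\sigma+\sigma_L)j^2$ disjoint intervals $[n/j,jn]$ that avoid $k^2$ and satisfy the last condition. Hence the $j$-exceptional integers are covered by $C_j$ dyadic intervals, where $C_j\ge j$ depends only on $j$, $L$ and $\varphi$.

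Suppose that the theorem fails for some $\varepsilon$. For each $j$ there is then a model with $k\ge C_j$, and an $n$ that is not $j$-exceptional, for which \eqref{eq:curve} fails. As $j\to\infty$ these form a regular sequence, because $|M_{Cn}-M_{n/C}|_n\le j^{-2}$ once $j\ge C$.

The operator $K$ has at most $\sigma_Ln/j$ eigenvalues in $[j/n,\infty)$ and at most $n/j$ eigenvalues in $[1/(jn),j/n)$. Since $K-M_n\preceq K$, the operator $\Gamma_n$ has $o(n)$ eigenvalues in $[1/(jn),\infty)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:spectral} give $\cE_n(F)-|\Gamma_n|_n\to0$, a contradiction. \qed

\section{Conclusion and perspectives}

A random deep network splits into a part that is learned neuron by neuron and a part that is as hard to learn as a Gaussian process. The split is governed by the principal components of the data at the scale $k/n$. For $n\le k^{1+o(1)}$ the first part adds nothing to what a kernel can learn, whatever the data. Beyond that range it can matter at once, and \eqref{eq:M} gives its contribution layer by layer.

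Several questions remain. We do not compute the error inside the windows where $M_n$ jumps, nor at $n=\Theta(k^2)$, where the replica formulas of \cite{mlp} are formulated. Our errors are additive and come without rates, so they do not resolve the decay of an error that tends to zero. We treat Gaussian label noise, whereas \cite{ctbb} allows more general output channels. Finally, when $M_n$ is not negligible, we do not know whether an efficient algorithm can reach the optimal error.

\appendix

\section{Stability of the mutual information}

A random vector $\xi$ is \emph{isotropic} if $\E\xi\xi^\intercal$ is the identity.

\begin{lemma}[Stability]\label{lem:stab}
\begin{itemize}
\item[(a)] $\sD(F,F')\le2\Delta^{-1/2}\|F-F'\|$.
\item[(b)] If $F-F'$ is compressible, then $\sD(F,F')\to0$. Finite sums of compressible functions are compressible.
\item[(c)] Suppose that $\|\tilde F\|$ is bounded, and that $\tilde F(x)$ is a multilinear form, with coefficients depending on $x$, in a bounded number of independent isotropic vectors of total dimension $o(n)$. Then $\tilde F$ is compressible.
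\item[(d)] Let $\Sigma,\Sigma'\succeq0$ have bounded trace, and let $\Sigma-\Sigma'=A'+A$ with $A'$ negligible and $A$ self-adjoint. Then $\sD(\cG_\Sigma,\cG_{\Sigma'})\le4\sqrt{\|A\|_1/\Delta}+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U,V$ be square-integrable random vectors in $\R^{2n}$. Put $U_t=U+tV$ and $Y_t=U_t+\mathbf Z$, with $\mathbf Z$ an independent standard Gaussian vector. The gradient formula of \cite{pv} states that
\[
\frac{d}{dt}I(U_t;Y_t)=\E\big\langle U_t-\E[U_t\mid Y_t],V\big\rangle .
\]
The estimator $Y_t$ of $U_t$ has squared error $2n$, so the derivative is at most $(2n\E|V|^2)^{1/2}$ in absolute value. Apply this conditionally on the inputs, with $V_\mu=\sqrt{s_\mu}(F'-F)(x_\mu)$, and average. The same bound holds if both informations are also conditioned on a variable $S$ as in the definition of compressibility.

(b) Let $\mathcal D$ denote the observations. Then $I(\theta;\mathcal D)=I(S;\mathcal D)+I(\theta;\mathcal D\mid S)$, and $I(S;\mathcal D)\le I(\theta;S)=o(n)$. We may therefore condition on $S$ in both models. After conditioning, subtracting the known function $(F-F')_S$ does not change the information, and (a) applies. For sums, generate the variables $S$ independently given $\theta$, so that their informations are subadditive.

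(c) Let $\xi_1,\dots,\xi_m$ be the vectors, of total dimension $q$. Let $S=(\xi_j+\sqrt\eta\,\zeta_j)_j$ with independent standard Gaussian vectors $\zeta_j$, and let $\tilde F_S$ be the form evaluated at $S$. Then
\[
I(\theta;S)\le\frac q2\log(1+1/\eta),\qquad\|\tilde F-\tilde F_S\|^2=\big((1+\eta)^m-1\big)\|\tilde F\|^2 .
\]
Let $\eta\to0$ slowly enough.

(d) We have $\Sigma+A'_-+A_-=\Sigma'+A'_++A_+$. Realize each side as a sum of three independent Gaussian processes. Up to $o(1)$ in norm, $\cG_{A'_\pm}$ is linear in $o(n)$ standard Gaussians, so it is compressible by (c). Also $\|\cG_{A_\pm}\|^2\le\|A\|_1$. Now use (a) and (b).
\end{proof}

\section{Tree expansion}

\begin{lemma}[Tree expansion]\label{lem:expand}
\begin{itemize}
\item[(a)] The covariance $\E f_T[\psi](x)f_{T'}[\psi'](x')$ vanishes if $T$ and $T'$ have different edge sets. Otherwise it equals $\langle\Theta_T,\Theta_{T'}\rangle\langle\psi(x),\psi'(x')\rangle$, and $0\le\langle\Theta_T,\Theta_{T'}\rangle\le1/k$ for $T\ne T'$.
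\item[(b)] For fixed $N$ and $k\to\infty$, we have $\|F-F_N\|^2\to\sigma_L-\sum_Tw_T^2\le\varepsilon_N$, uniformly in $\pi$ and $d_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The formula holds because $f_T[\psi]$ is multilinear in independent standard Gaussian matrices. Two trees with the same edges have the same number of neurons in each layer, since each neuron has exactly one edge above it. The product $\langle\Theta_T,\Theta_{T'}\rangle$ is the fraction of index assignments of the neurons of $T$ that are also consistent with $T'$. If $T\ne T'$, some neuron of $T'$ joins edge ends that belong to two different neurons of $T$. This forces two indices to coincide, so the fraction is at most $1/k$.

(b) Fix a unit vector $x$. The joint law of the quantities below does not depend on $x$ or $d_0$. Attach a vector $h_T\in\R^{d_\ell}$ to each coloured subtree $T$ rooted in layer $\ell$. For a leaf, $h_T=h^{(0)}$. If the root has subtrees $T_1,\dots,T_m$, attached with colours $g_1,\dots,g_m$, then $h_T$ is the entrywise product of the vectors $W^{(\ell,g_j)}h_{T_j}/\sqrt{d_{\ell-1}}$. An empty product is the all-ones vector. Define $w_T$ for subtrees by the same formula as for trees. We claim that, in every $L^q$,
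\[
|h^{(\ell)}|^2/d_\ell\to\sigma_\ell,\qquad|h_T|^2/d_\ell\to1,\qquad h^{(\ell)}\cdot h_T/d_\ell\to w_T .
\]
This is exact for $\ell=0$. For the induction step, condition on the lower layers. The coordinates of $(h^{(\ell)},h_T)$ are then i.i.d.\ copies of $(\varphi(u),\prod_ju_j)$, where $(u,u_1,\dots,u_m)$ is a centred Gaussian vector. The $u_j$ are independent, because their colours differ. By the induction hypothesis,
\[
\operatorname{Var}u\to\sigma_{\ell-1},\qquad\operatorname{Var}u_j\to1,\qquad\operatorname{Cov}(u,u_j)\to N^{-1/2}w_{T_j}.
\]
Gaussian integration by parts gives $\E\,\varphi(u)\prod_ju_j=\hat\varphi_m(\operatorname{Var}u)\prod_j\operatorname{Cov}(u,u_j)$, which tends to $w_T$. All conditional moments are polynomially bounded in the variances. The law of large numbers therefore gives convergence in probability, and bounded moments upgrade it to $L^q$.

For a full tree, $f_T[\Psi_T](x)=a\cdot h_T/\sqrt{d_L}$. Hence $\E F(x)^2\to\sigma_L$ and $\E F(x)f_T[\Psi_T](x)\to w_T$. Expand the square, and use (a) and $\sigma_L=\sum_t\omega_t$.
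\end{proof}

\section{Splitting a tree}

\begin{lemma}[Splitting]\label{lem:split}
Consider a regular sequence and a tree $T$ with $w_T\ne0$, and write $\Psi=\Psi_T$. There is a function $\Phi$, a sum of boundedly many terms each diffuse across some edge, such that
\begin{itemize}
\item[(a)] $f_T[\Psi-\Phi]$ is compressible;
\item[(b)] $\sk_\Phi-\sk_\Psi+\sum_v\sk_{\cP_{v,n/k}\Psi}$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C_n\to\infty$ so slowly that $M_{C_nn}-M_{n/C_n}$ is negligible. Require also that $C_n^2n=o(k^2)$ if $n/k^2\to0$, and that $C_nk^2=o(n)$ if $n/k^2\to\infty$. Put
\[
R=C_nn/k,\qquad R'=n/(C_nk),\qquad\cP_v=\cP_{v,R}.
\]
Let $P_U$ be the projector $P_{|U|,R}$ acting on the leaves in $U$. Then $(1-P_U)x^U$ is diffuse.

The projectors $\cP_{v,R'}\preceq\cP_{v,n/k}\preceq\cP_v$ are nested. By \eqref{eq:trees}, the kernel of $(\cP_v-\cP_{v,R'})\Psi$ is dominated by a constant times $M_{C_nn}-M_{n/C_n}$. So the three truncations of $\Psi$ at $v$ differ by negligible functions. We shall prove three statements:
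\begin{itemize}
\item[(i)] $\Psi-\sum_v\cP_v\Psi-\Phi$ is negligible for a suitable $\Phi$;
\item[(ii)] $\cP_w\cP_v\Psi$ is negligible for $v\ne w$;
\item[(iii)] $f_T[\cP_{v,R'}\Psi]$ is compressible.
\end{itemize}
They imply the lemma. Indeed, $f_T[\psi](x)$ is the scalar product of $\psi(x)$ with an isotropic tensor, by Lemma~\ref{lem:expand}(a). By Lemma~\ref{lem:stab}(c) it is compressible whenever $\psi$ is negligible, so (i) and (iii) give (a). Statement (b) follows from (i), (ii), (F1) and the identity
\[
\Big(1-\sum_v\cP_v\Big)^2=1-\sum_v\cP_v+\sum_{v\ne w}\cP_w\cP_v .
\]

\emph{The case $n/k^2\to\infty$.} Write $P=P_{1,R}$, and let $p$ be the number of leaves. Take
\[
\Phi=\Psi-\cP_*\Psi=\sum_{j=1}^p(Px)^{\otimes(j-1)}\otimes(1-P)x\otimes x^{\otimes(p-j)} .
\]
The $j$th term is diffuse across the edge of the $j$th leaf. Statement (ii) is empty. For (iii), the form is multilinear in the first-layer matrices, restricted to the range of $P_{1,R'}$, and in the remaining weights. Their total dimension is $O(kR'+k^2)=o(n)$.

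From now on $n/k^2\to0$, so that $R^2=o(n)$. If $R<1$, all projectors vanish and $\Phi=\Psi$ is diffuse across the readout edge. We may thus assume $R\ge1$, so that $P_\emptyset=1$.

\emph{Proof of (i).} For a vertex $u$, let $U_u$ be the set of leaves at or below $u$, and let $U^u$ be its complement. Write $\equiv$ for equality up to boundedly many bounded terms, each of which is diffuse across an edge or has rank at most $R^2$. Let $v$ be a neuron with children $u_1,\dots,u_m$. Telescoping gives
\[
P_{U^v}\Psi-\cP_v\Psi=\sum_{j=1}^m(1-P_{U_{u_j}})x^{U_{u_j}}\otimes Q_jx^{U^{u_j}},\qquad Q_j=P_{U^v}\prod_{i<j}P_{U_{u_i}} .
\]
Fix $j$ and write $u=u_j$. If $u$ is a leaf, the $j$th term is diffuse across its edge. If $u$ is a neuron, observe that
\[
Q_jx^{U^u}-P_{U^u}x^{U^u}=(1-P_{U^u})x^{U^u}-(1-Q_j)x^{U^u}.
\]
The right side is diffuse. Indeed, $1-Q_j$ telescopes into tensor products that each contain a factor $1-P_U$, and (F2) applies. So, at the price of one term that is diffuse across the edge $(v,u)$, we may replace $Q_j$ by $P_{U^u}$. The $j$th term becomes $P_{U^u}\Psi-P_{U_u}P_{U^u}\Psi$, and the last function has rank at most $R^2$. We have shown that
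\[
P_{U^v}\Psi\equiv\cP_v\Psi+\sum_{u\text{ neuron, child of }v}P_{U^u}\Psi .
\]
At the root $U^v=\emptyset$. Iterating downwards gives $\Psi\equiv\sum_v\cP_v\Psi$. Let $\Phi$ collect the diffuse terms.

\emph{Proof of (ii).} Let $U$ be the leaf set of the branch at $v$ that contains $w$. Let $U'$ be the leaf set of the branch at $w$ that contains $v$. Then $U^c\subset U'$. Write $\cP_v=P_U\otimes Q$, where $Q$ acts on $U^c$, and let $P'=P_{|U^c|,\sqrt n}$. We have
\[
\cP_v\Psi=P_Ux^U\otimes QP'x^{U^c}+\chi,\qquad\chi=P_Ux^U\otimes Q(1-P')x^{U^c}.
\]
The first term has rank at most $R\sqrt n=o(n)$, and applying $\cP_w$ does not increase its rank. By (F2), the partial trace of $\rho(\chi)$ that keeps the factors in $U'$ has norm at most $n^{-1/2}$. Since $\cP_w\preceq P_{U'}$,
\[
\E|\cP_w\chi|^2\le\E|P_{U'}\chi|^2\le R/\sqrt n\to0 .
\]

\emph{Proof of (iii).} For each branch $\beta$ at $v$, with leaf set $U_\beta$, contract the weights on its edges as in the definition of $f_T$. Leave open the index of $v$ and the indices of the leaves, and project the latter onto the range of $P_{|U_\beta|,R'}$. This gives vectors $\xi_\beta=(\xi_{\beta,i})_{i\le d_{\ell(v)}}$ with
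\[
f_T[\cP_{v,R'}\Psi](x)=d_{\ell(v)}^{-1/2}\sum_i\prod_\beta\langle\xi_{\beta,i},x^{U_\beta}\rangle .
\]
The $\xi_\beta$ are independent, since the branches use different matrices. They are isotropic on their ranges, since distinct index assignments give orthonormal monomials in the weights. Each has dimension at most $\Lambda kR'=o(n)$. Lemma~\ref{lem:stab}(c) applies.
\end{proof}

\section{Gaussianity of the diffuse part}

We use the HSI inequality of \cite[Theorem 2.2]{lnp}. Let $Y$ be a centred random vector with a smooth density. Let $\tau$ be a random matrix such that $\E[Y\phi(Y)]=\E[\tau\nabla\phi(Y)]$ for all smooth test functions $\phi$. Put $\mathsf S^2=\E\|\E[\tau\mid Y]-1\|_{\rm HS}^2$. Let $\mathsf H$ and $\mathsf J$ be the relative entropy and the relative Fisher information of $Y$ with respect to the standard Gaussian. Then
\begin{equation}\label{eq:hsi}
\mathsf H\le\tfrac12\mathsf S^2\log(1+\mathsf J/\mathsf S^2)\le\tfrac12\mathsf S\sqrt{\mathsf J}.
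\end{equation}

\begin{lemma}[Gaussianity]\label{lem:gauss}
Let $G=\sum_jG_j$ be a sum of boundedly many terms $G_j=f_{T_j}[\psi_j]$, where $\psi_j$ is diffuse across an edge $e_j$ of $T_j$. Let $\Sigma$ be the covariance of $G$. Then $\sD(G,\cG_\Sigma)\to0$.
\end{lemma}

\begin{proof}
Let $\partial_e$ be the gradient with respect to $W_e$, and define
\[
\tau(x,x')=\sum_{j,j'}\big\langle\partial_{e_j}G_j(x),\partial_{e_j}G_{j'}(x')\big\rangle .
\]
We have $G_j=\langle W_{e_j},\partial_{e_j}G_j\rangle$, and $\partial_{e_j}G_j$ does not depend on $W_{e_j}$. For fixed inputs and $\mathbf G=(G(x_\mu))_\mu$, integration by parts therefore gives
\[
\E[G(x_\mu)\phi(\mathbf G)]=\sum_\nu\E[\tau(x_\mu,x_\nu)\,\partial_\nu\phi(\mathbf G)].
\]
In particular, the mean of $\tau$ over the weights is $\Sigma$. We claim that, for independent $x,x'\sim\pi$,
\begin{equation}\label{eq:var}
\E\big(\tau(x,x')-\Sigma(x,x')\big)^2=o(1/n),\qquad\E\big(\tau(x,x)-\Sigma(x,x)\big)^2=O(1/k).
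\end{equation}

Fix $j,j'$. Let $e=e_j$, and let $E,E'$ be the edge sets of $T_j,T_{j'}$. The corresponding term of $\tau$ vanishes unless $e\in E'$. For every other edge $f\in E\cap E'$, write $W_f\otimes W_f=1+(W_f\otimes W_f-1)$. The second summand is centred and its covariance has norm $2$. Expanding gives one summand for each set $A$ with $e\in A\subset E\cap E'$. In it, the tensors $\Theta_{T_j}\otimes\psi_j(x)$ and $\Theta_{T_{j'}}\otimes\psi_{j'}(x')$ are contracted along $A$, and their remaining indices are paired with independent centred factors. The summand with $A=E=E'$, if present, does not depend on the weights. Every other summand is centred, and its second moment is at most $2^{|E|}$ times the squared norm of the contraction.

For matrices $X,X'$ whose rows are indexed by $A$, we have $\|X^\intercal X'\|_{\rm HS}^2=\Tr(XX^\intercal X'X'^\intercal)$. The squared norm of the contraction thus equals
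\begin{equation}\label{eq:contr}
\Tr(\gamma\gamma')\;\Tr\big(r(x)\,r'(x')\big).
\end{equation}
Here $\gamma$ is the partial trace of $\Theta_{T_j}\Theta_{T_j}^\intercal$ that keeps the indices of $A$. The matrix $r(x)$ is the partial trace of $\psi_j(x)\psi_j(x)^\intercal$ that keeps the set $U$ of leaves whose edges lie in $A$. The primed matrices are defined in the same way from $j'$.

Call a neuron \emph{cut} if some but not all of its edges lie in $A$. Let $q$ and $q'$ be the numbers of cut neurons in $T_j$ and $T_{j'}$. The matrix $\gamma$ is a tensor product over neurons. An uncut neuron contributes a rank-one projector, and a cut neuron in layer $\ell$ contributes $1/d_\ell$ times a projector of rank $d_\ell$. So $\gamma$ has trace $1$ and norm at most $k^{-q}$, and
\[
\Tr(\gamma\gamma')\le k^{-\max\{q,q'\}} .
\]
Trees are connected, so $q=q'=0$ would force $A=E=E'$. Hence \eqref{eq:contr} is $O(1/k)$ for all $x,x'$, which proves the second bound in \eqref{eq:var}.

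For the first bound, average over $x$ and $x'$. The second factor of \eqref{eq:contr} becomes $O(\|\E r(x)\|)$. There are three cases.
\begin{itemize}
\item If $e$ is the edge of a leaf, that leaf belongs to $U$. By (F2), $\|\E r(x)\|=o(k/n)$.
\item If $e$ is any other edge and $q\le1$, one of the two sides of $e$ has no cut neuron. All edges of that side lie in $A$, so all its leaves lie in $U$. Both factors of $\psi_j$ are diffuse, and (F2) again gives $\|\E r(x)\|=o(k/n)$.
\item If $e$ is any other edge and $q\ge2$, then $\Tr(\gamma\gamma')\le k^{-2}=o(1/n)$.
\end{itemize}
In each case the average of \eqref{eq:contr} is $o(1/n)$. This proves \eqref{eq:var}.

Now fix $s$ and the inputs, and let $Y_\mu=\sqrt{s_\mu}G(x_\mu)+Z_\mu$ for $\mu\le2n$. Let $\boldsymbol\Sigma$ and $\boldsymbol\tau$ be the matrices with entries $\sqrt{s_\mu s_\nu}\,\Sigma(x_\mu,x_\nu)$ and $\sqrt{s_\mu s_\nu}\,\tau(x_\mu,x_\nu)$. Apply \eqref{eq:hsi} to $CY$, where $C=(1+\boldsymbol\Sigma)^{-1/2}$, with the matrix $C(1+\boldsymbol\tau)C$. Since $\|C\|\le1$, we have $\mathsf S^2\le\E\|\boldsymbol\tau-\boldsymbol\Sigma\|_{\rm HS}^2$. The score of $Y$ is $-\E[\mathbf Z\mid Y]$, so the Fisher information of $CY$ is at most $\Tr(1+\boldsymbol\Sigma)$. As $CY$ has identity covariance, this gives $\mathsf J\le\Tr\boldsymbol\Sigma$, and also
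\[
\mathsf H=\tfrac12\log\det(1+\boldsymbol\Sigma)-I(G;Y).
\]
Average over the inputs. By \eqref{eq:var}, the mean of $\mathsf S^2$ is $o(n)$, while the mean of $\mathsf J$ is $O(n)$. Hence $0\le I_s(\cG_\Sigma)-I_s(G)=o(n)$, uniformly in $s$.
\end{proof}

\section{From mutual information to generalization error}

\begin{lemma}[Transfer to the error]\label{lem:error}
Suppose that $\sD(F,\cG_\Gamma)\to0$, and that $F(x)^2$ and $\Gamma(x,x)$ are uniformly integrable along the sequence. Then $\cE_n(F)-\cE_n(\cG_\Gamma)\to0$.
\end{lemma}

\begin{proof}
The variables $\cG_\Gamma(x)^2$ are uniformly integrable too. Let $\tilde F$ be either of the two processes.

We first show that one weak observation barely helps. Let $U=\tilde F(x)$, and let $\mathcal F$ be any side information. Observing also $Y'=\sqrt sU+Z$ lowers the mean square error on $U$ by $\E(\E[U\mid\mathcal F,Y']-\E[U\mid\mathcal F])^2$. Split $U$ according to whether $|U|\le b$, and apply Pinsker's inequality to the bounded part. Since $I(U;Y'\mid\mathcal F)\le s\E U^2/2$, the decrease is at most
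\[
\eta(s):=\inf_b\,\sup\big\{2b^2s\,\E U^2+2\E U^21\{|U|>b\}\big\},
\]
where the supremum runs over the sequence and the two processes. By uniform integrability, $\eta(s)\to0$ as $s\to0$.

Let $J$ be the information gained by adding $m$ samples of signal-to-noise ratio $s\le1/\Delta$ to $j$ ordinary samples, with $j+m\le2n$. By the I-MMSE formula \cite{gsv}, $J=\frac m2\int_0^s\mathrm{mmse}(u)\,du$. Here $\mathrm{mmse}(u)$ is the error on $\tilde F$ at one added input when the added samples have ratio $u$. Discarding the added labels shows that $\mathrm{mmse}(u)\le\cE_j(\tilde F)$. Raising the other $m-1$ added samples to ratio $1/\Delta$ shows that $\mathrm{mmse}(u)\ge\cE_{j+m}(\tilde F)-\eta(s)$. Thus
\[
\cE_{j+m}(\tilde F)-\eta(s)\le\frac{2J}{ms}\le\cE_j(\tilde F).
\]
The values of $J$ for the two processes differ by $o(n)$. Take $m=\lceil\delta n\rceil$ with $\delta\in(0,1/2)$ fixed, take $j=n$ or $j=n-m$, and let $s\to0$ after $n\to\infty$. We obtain
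\begin{equation}\label{eq:sandwich}
\cE_{n+m}(\cG_\Gamma)-o(1)\le\cE_n(F)\le\cE_{n-m}(\cG_\Gamma)+o(1).
\end{equation}

It remains to compare the two Gaussian errors. Let $v_j\le\Gamma(x,x)$ be the posterior variance at a test point $x$ after the first $j$ samples. It is nonincreasing in $j$, and $\cE_j(\cG_\Gamma)=\E v_j$. Let $\boldsymbol\Gamma_j$ be the Gram matrix of $j$ samples. By the Schur complement formula and exchangeability,
\[
u_j:=\E\frac{\Delta}{\Delta+v_j}=\frac1{j+1}\,\E\Tr\,\Delta(\Delta+\boldsymbol\Gamma_{j+1})^{-1}.
\]
By eigenvalue interlacing, one more sample increases this trace by at most $1$. Hence $u_{n+m}-u_{n-m}\le2m/n$. For every $b>0$ it follows that
\[
\E(v_{n-m}-v_{n+m})\le\frac{(\Delta+b)^2}{\Delta}\,\frac{2m}n+\E\,\Gamma(x,x)1\{\Gamma(x,x)>b\}.
\]
Insert this in \eqref{eq:sandwich}, let $\delta\to0$, and then let $b\to\infty$.
\end{proof}

\begin{lemma}[Spectral formula]\label{lem:spectral}
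Let $\Gamma(x,x)$ be uniformly integrable. Suppose that, for some $C_n\to\infty$, the operator $\Gamma$ has $o(n)$ eigenvalues in $[1/(C_nn),\infty)$. Then $\cE_n(\cG_\Gamma)=|\Gamma|_n+o(1)$.
\end{lemma}

\begin{proof}
Let $\Gamma'\preceq\Gamma$ keep the remaining eigenvalues, so that $|\Gamma|_n=\Tr\Gamma'+o(1)$. The difference $\Gamma-\Gamma'$ is negligible. By Lemmas~\ref{lem:stab}(d) and~\ref{lem:error}, $\cE_n(\cG_\Gamma)=\cE_n(\cG_{\Gamma'})+o(1)$. The formula for the posterior variance gives
\[
0\le\Tr\Gamma'-\cE_n(\cG_{\Gamma'})\le\frac1\Delta\sum_{\mu\le n}\E\,\Gamma'(x,x_\mu)^2\le\frac n\Delta\|\Gamma'\|\Tr\Gamma'\to0 .\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Let $\bar x$ be the projection of $x$ onto the top $r-1$ eigenvectors of $\E xx^\intercal$, and write $\lambda_r=\lambda_r(\E xx^\intercal)$. By telescoping and (F2), $\|\rho(x^{\otimes p}-\bar x^{\otimes p})\|\le p^2\lambda_r$. For $R=Cn/k$ with $C$ fixed, we get
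\[
\E|P_{p,R}(x^{\otimes p}-\bar x^{\otimes p})|^2\le p^2R\lambda_r\to0 .
\]
So each $\cP_{v,R}\Psi_t$ lies within $o(1)$ of a function of rank $r^{O(1)}=o(n)$. By \eqref{eq:trees} and dominated convergence, $M_{Cn}$ is negligible for every $C$. Thus the sequence is regular, and $\Gamma_n-K$ is negligible by \eqref{eq:neg}. Section~\ref{sec:main} and Lemmas~\ref{lem:stab}(d) and~\ref{lem:error} give the first claim.

When $n=o(k^2)$, the bound $d_\ell\le\Lambda k$ was used only in step (iii) of Lemma~\ref{lem:split}. That step is automatic here, because $\cP_{v,R'}\Psi$ is negligible. If $n\le k^{1+o(1)}$, take $r=\lceil(n/k)\log n\rceil$ and use $\lambda_r\le1/r$.

We turn to kernel ridge regression. Let $K_F$ be the covariance of $F$. Lemma~\ref{lem:expand}, (F1) and \eqref{eq:trees} give $\|K_F-K\|_1\to0$. Take $n+1$ samples, with Gram matrices $\mathbf K$ and $\mathbf K_F$, and let $\Omega=(\Delta+\mathbf K)^{-1}$. The vector of leave-one-out residuals is $QY$, where $Q=\operatorname{diag}(\Omega)^{-1}\Omega$ has norm at most $1+\sigma_L/\Delta$. By exchangeability, the risk on a new noisy label is
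\[
\frac1{n+1}\,\E\Tr Q(\Delta+\mathbf K_F)Q^\intercal .
\]
The spectral decomposition of $K_F-K$ gives $\E\|\mathbf K_F-\mathbf K\|_1\le(n+1)\|K_F-K\|_1$. We may therefore replace $\mathbf K_F$ by $\mathbf K$ at a cost $o(1)$, and the risk becomes $\Delta+\cE_n(\cG_K)$. So kernel ridge regression has error $\cE_n(\cG_K)+o(1)$. This last statement holds for every $n$ and $\pi$, provided only that $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Write $x=y/|y|$ with $y_i=\sqrt{\lambda_i}z_i$ and $z$ standard Gaussian, and regard all functions as functions of $z$. For a $p$-tuple $\mathbf i$, let $\lambda_{\mathbf i}=\prod_j\lambda_{i_j}$ and $z_{\mathbf i}=\prod_jz_{i_j}$. Under the weights $\lambda_{\mathbf i}$, the variables $\log_k(1/\lambda_{i_j})$ are independent with limiting law $\nu$.

Since $\max_i\lambda_i\to0$, we have $x^{\otimes p}-y^{\otimes p}\to0$ in $L^2$, and tuples with a repeated index carry vanishing mass. Let $D_J$ be the coordinate projector onto a set $J$ of tuples. Up to $o(1)$ in $L^2$, the function $D_Jx^{\otimes p}$ is then a function with kernel
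\begin{equation}\label{eq:diag}
\sum_{\mathbf i\in J,\ \text{indices distinct}}\lambda_{\mathbf i}\,z_{\mathbf i}\,z'_{\mathbf i}.
\end{equation}
These kernels are all diagonal in the orthonormal system of multilinear monomials. Each monomial arises from at most $p!$ tuples.

Let $R=k^{\alpha-1+o(1)}$ and $J_p=\{\mathbf i:\lambda_{\mathbf i}\ge k^{1-\alpha}\}$. As $\nu^{*p}$ has no atom at $\alpha-1$, we can write $x^{\otimes p}=\psi_1+\psi_2+o(1)$ in $L^2$. Here $\psi_1=D_{J_p}x^{\otimes p}+o(1)$ has rank $o(R)$, and $\|\rho(\psi_2)\|=o(1/R)$. Let $P=P_{p,R}$. Its rank is at most $R$, so $P\psi_2\to0$. Moreover,
\[
(1-P)\psi_1=(1-P)x^{\otimes p}-(1-P)\psi_2+o(1).
\]
The left side has rank $o(R)$, and the first two functions on the right have $\|\rho\|=O(1/R)$. Projecting onto the span of the values of the left side shows that it tends to $0$. Therefore
\[
P_{p,R}\,x^{\otimes p}=D_{J_p}x^{\otimes p}+o(1)\quad\text{in }L^2 .
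\]

Both functions are bounded by $1$, so we may take tensor products. We obtain $\cP_{v,R}\Psi_t=D_{J_v}\Psi_t+o(1)$, where $J_v$ is the set of tuples whose restriction to each branch at $v$ has weight at least $k^{1-\alpha}$. The right side is the same for $R=Cn/k$ and $R=n/(Ck)$. By \eqref{eq:trees} and dominated convergence, the sequence is regular.

Keep finitely many shapes in \eqref{eq:trees}; the others contribute arbitrarily little trace norm. Up to $o(1)$ in trace norm, $K-M_n$ becomes a diagonal operator as in \eqref{eq:diag}. The tuple $\mathbf i$ of the shape $t$ has coefficient
\[
\omega_t\,\lambda_{\mathbf i}\,\big(1-\#\{v:\mathbf i\in J_v\}\big).
\]
Let $\eta\to0$ slowly. Tuples with $\lambda_{\mathbf i}\ge k^{-\alpha+\eta}$ contribute rank $o(n)$. Tuples with $\lambda_{\mathbf i}\le k^{-\alpha-\eta}$ contribute eigenvalues $o(1/n)$. The remaining tuples contribute vanishing trace norm, because there is no atom at $\alpha$.

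In the second group the coefficients are nonnegative. Indeed, if $\mathbf i\in J_v\cap J_w$ with $v\ne w$, two branches cover all leaves, so $\lambda_{\mathbf i}\ge k^{2-2\alpha}>k^{-\alpha}$. By \eqref{eq:size}, $|K-M_n|_n$ is therefore asymptotically the sum of the coefficients in the second group. By the count that proved \eqref{eq:trees}, this sum converges to the right side of \eqref{eq:gauss}. By \eqref{eq:neg}, so does $|\Gamma_n|_n$.

The same decomposition shows that $|K|_n\to K(\nu)((\alpha,\infty))$, and that $K$ has $o(n)$ eigenvalues above $1/(Cn)$ for each fixed $C$. Hence Lemma~\ref{lem:spectral} applies to $K$, and also to $\Gamma_n$ because $K-M_n\preceq K$. For $\Gamma_n$, together with Theorem~\ref{thm:main}, it proves \eqref{eq:gauss}. For $K$, it gives the stated error of kernel ridge regression.
\end{proof}

\end{document}
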